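\documentclass{amsart}
\usepackage{mathtools,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eq}{\nu_{\mathrm{eq}}}
\newcommand{\capa}{\operatorname{cap}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

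\title{Gaussian fluctuations of the 2d Coulomb gas on a quasicircle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a relative strong Szeg\H{o} theorem for a 2d Coulomb gas at inverse temperature $\beta$ on an arbitrary quasicircle. The curve need not be smooth or rectifiable, and its Loewner energy may be infinite. The theorem holds for $\beta<2/(1+\kappa)$, where $\kappa<1$ is the norm of the Grunsky operator, and hence on every quasicircle when $\beta\le1$. It gives a central limit theorem for harmonic test functions, with the same variance as on a smooth curve. The reference measure may depend on the number of particles. In this generality the result holds on the unit circle for all $\beta<2$ and fails at $\beta=2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma$ be a Jordan curve in the complex plane, with exterior $\Omega_+$, interior $\Omega_-$ and equilibrium measure $\eq$. Given $\beta>0$ and a weight $v\ge0$ on $\gamma$, the Coulomb gas on $\gamma$ is the probability measure
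\begin{equation}\label{gas}
\frac1{n!\,Z_n(v)}\prod_{1\le i<j\le n}|z_i-z_j|^\beta\prod_{j=1}^nv(z_j)\,\d\eq(z_j),
\end{equation}
and $Z_n(v)$ is its \textit{partition function}. For the unit circle $\T$ and $v=1$ we have the Circular $\beta$-Ensemble. If $\gamma$ is rectifiable, then $v\,\d\eq$ can be arclength, which is the model of \cite{CJ,WZ}. The definition \eqref{gas}, however, makes sense on any curve.

On a smooth curve, a linear statistic $\sum_jg(z_j)$ has Gaussian fluctuations of order one. For $\beta=2$ this was shown by Johansson, for $C^{10+\alpha}$ curves in \cite{J88} and for $C^{5+\alpha}$ curves in \cite{J22}. Courteaut and Johansson \cite{CJ} treated all $\beta>0$ on $C^{9+\alpha}$ curves. Johansson and Wolfs \cite{JW} lowered this to $C^{7+\alpha}$ and pointed out that the optimal conditions are unknown. See \cite{CJV} for arcs, and \cite{JV} for the free energy of a related model with corners.

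The proof in \cite{CJ} moves each particle along the curve by a distance comparable to the spacing, and expands the energy. If the curve is not flat at that scale, such a move changes the energy by order one per particle. The method then breaks down, and it is conceivable that the irregularities pin the particles and destroy the Gaussian behaviour. On the other hand, the formula for the limiting variance is meaningful on every quasicircle. In this paper we show that it is also correct on every quasicircle, in an explicit range of temperatures that always contains $\beta\le1$.

We need some notation. Let $\D$ be the unit disc, and let $\phi$ be the conformal map from $\{|z|>1\}$ onto $\Omega_+$ with $\phi(z)/z\to\capa(\gamma)$ at infinity. The \textit{Grunsky coefficients} are defined by
\begin{equation}\label{grunsky}
\log\frac{\phi(z)-\phi(z')}{z-z'}=\log\capa(\gamma)-\sum_{k,l\ge1}a_{kl}z^{-k}z'^{-l}.
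\end{equation}
As in \cite{CJ}, write $(\sqrt{kl}\,a_{kl})_{k,l\ge1}=B^{(1)}+\i B^{(2)}$ with real matrices $B^{(1)},B^{(2)}$, and set
\[
K=\begin{pmatrix}B^{(1)}&B^{(2)}\\B^{(2)}&-B^{(1)}\end{pmatrix},\qquad\kappa=\|K\|.
\]
Then $\kappa$ is the norm of the Grunsky operator, and $\kappa<1$ if and only if $\gamma$ is a quasicircle \cite[Sec.~9.4]{Pom}. To a function $g$ on $\gamma$ with $g\circ\phi(e^{\i\theta})=c_0+\sum_{k\ge1}(c_k\cos k\theta+d_k\sin k\theta)$ we associate the column vector
$\g=\frac12\big((\sqrt kc_k)_{k\ge1},(\sqrt kd_k)_{k\ge1}\big)$.
We fix an exponent $p>1$ and measure the size of a weight by
\[
A(v)=\log\|v\|_{L^p(\eq)}-\int\log v\,\d\eq\ \ge0.
\]
The weight may depend on $n$, and $\E_n$ denotes expectation under \eqref{gas} with $v=v_n$. Our main result is the following.

\begin{thm}\label{main}
Let $\gamma$ be a quasicircle, let $0<\beta<2/(1+\kappa)$, and assume that $\sup_nA(v_n)<\infty$. If $g$ is a complex-valued harmonic function in a neighbourhood of $\overline{\Omega_-}$, then
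\[
\lim_{n\to\infty}\E_n\Big[\exp\Big(\sum_jg(z_j)-\E_n\sum_jg(z_j)\Big)\Big]=\exp\Big(\frac2\beta\,\g^t(I+K)^{-1}\g\Big).
\]
\end{thm}

\begin{cor}\label{clt}
If in addition $g$ is real, then $\sum_jg(z_j)-\E_n\sum_jg(z_j)$ converges in law to a centred normal variable with variance
\[
\frac1{2\pi\beta}\Big(\int_{\Omega_-}|\nabla g|^2\,\d x\d y+\int_{\Omega_+}|\nabla g_+|^2\,\d x\d y\Big),
\]
where $g_+$ is the bounded harmonic extension of $g|_\gamma$ to $\Omega_+$.
\end{cor}

In particular, all the power sums $\sum_jz_j^k$ are jointly asymptotically Gaussian after centring. With $v=1$ the results apply to fractals such as the von Koch snowflake, or the Julia set of $z^2+c$ with $c$ inside the main cardioid. They apply to arclength on every chord-arc curve, since there $|\phi'|$ is an $A_\infty$ weight \cite[Ch.~7]{Pom2}.

Theorem \ref{main} will be deduced from a limit theorem for the electric potential of the gas.

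\begin{thm}\label{field}
Let $\gamma$, $\beta$ and $v_n$ be as in Theorem \ref{main}. The random function
\[
\sum_j\log|z-z_j|-\E_n\sum_j\log|z-z_j|,\qquad z\in\Omega_+,
\]
converges in law, locally uniformly, to the centred Gaussian harmonic function whose covariance at the points $\phi(a)$ and $\phi(a')$ is
\[
\frac1\beta\log\bigg|\frac{\capa(\gamma)\,(a-a')}{(\phi(a)-\phi(a'))\,(1-1/(a\overline{a'}))}\bigg|.
\]
The supremum of its modulus over a compact set has exponential moments of all orders, bounded in $n$. Furthermore,
\begin{equation}\label{ratio}
\lim_{n\to\infty}\frac{Z_{n+1}(v_n)Z_{n-1}(v_n)}{Z_n(v_n)^2}=\capa(\gamma)^\beta.
\end{equation}
\end{thm}

\begin{remark}
Some restriction on $\beta$ is necessary. On $\T$ we have $\kappa=0$, so the theorems cover all $\beta<2$. At $\beta=2$, take $v_n(z)=|1-tz^n|^{-2}$ with $0<t<1$. The Verblunsky coefficients are $\alpha_{n-1}=t$ and $\alpha_k=0$ otherwise. Hence the quotient in \eqref{ratio} and the variance of $\sum_jz_j$ are both $1-t^2$, instead of $1$.

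We do not know what happens for $2/(1+\kappa)\le\beta<2$. We also do not compute the mean, and we treat only harmonic test functions. Their restrictions are dense in $C(\gamma)$, but we have no variance bound that would extend the theorem to all smooth $g$.
\end{remark}

The proof has three parts. First, when $\beta(1+\kappa)<2$ the gas is a mixture of determinantal gases on the \emph{unit circle} with log-Gaussian weights. All the geometry goes into the covariance $2I-\beta(I+K)$. Next, we show that the Verblunsky coefficients of the random weight tend to zero near the index $n$, so that the particles are not pinned. It follows that the fluctuations are Gaussian up to a random harmonic shift. Finally, a log-concavity property of the partition function forces the shift to be deterministic.

Several ingredients come from earlier work. Gaussian linearization of the Grunsky form was used for $\beta=2$ in \cite{J22}. That the recurrence coefficients near $n$ govern the fluctuations of a determinantal gas is due to Breuer and Duits \cite{BD}, and on the circle to Duits and Kozhan \cite{DK}. Our argument against pinning is modelled on the use of Bogoliubov's inequality by Mermin and Wagner \cite{MW}. The a priori bounds rely on the theorem of Chhaibi and Najnudel \cite{CN} on Gaussian multiplicative chaos, and on a Jack polynomial expansion like that of Gorbunov \cite{Gor}. The log-concavity comes from \cite{ALOV,BH}. Zhang \cite{Zha} has used Lorentzian polynomials to study linear statistics of Gaussian $\beta$-ensembles.

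Section \ref{sec:prel} collects three inequalities and sets up the Gaussian representation. Section \ref{sec:part} contains the a priori estimates for the partition function. The theorems are proved in Section \ref{sec:szego}.

\section{Preliminaries and a Gaussian representation}\label{sec:prel}

By scaling we may take $\capa(\gamma)=1$. Throughout, $\gamma$ is a quasicircle and $0<\beta<2/(1+\kappa)$. The letters $C,c$ denote positive constants that do not depend on $n$ or $v$, unless we say otherwise.

\subsection{Preliminaries}
Put $\psi(y)=\phi(1/y)$ for $y\in\overline\D$. This map sends the uniform probability measure $m$ on $\T$ to $\eq$. We write $z_j=\psi(\zeta_j)$ and regard $v$ as a function on $\T$. The Vandermonde determinant satisfies $|V(\zeta)|^2\le n^n$ on $\T^n$. By Selberg's integral, the partition function for $\gamma=\T$ and $v=1$ is
\begin{equation}\label{selberg}
Z^\T_{n,\beta}=\frac{\Gamma(1+\beta n/2)}{n!\,\Gamma(1+\beta/2)^n},\qquad\text{so that}\qquad\frac{Z^\T_{n+1,\beta}}{Z^\T_{n,\beta}}\asymp n^{\beta/2-1}.
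\end{equation}

For $x,y\in\D$ define
\[
\e(y)=\begin{pmatrix}(k^{-1/2}\Re y^k)_{k\ge1}\\(-k^{-1/2}\Im y^k)_{k\ge1}\end{pmatrix},\qquad Q(x,y)=\e(x)^t(I+K)\e(y),\qquad\delta(x,y)=\Big|\frac{x-y}{1-x\bar y}\Big|.
\]
Then $\e(x)^t\e(y)=-\log|1-x\bar y|$, and \eqref{grunsky} gives
\begin{equation}\label{Q}
e^{-Q(x,y)}=\frac{|xy(\psi(x)-\psi(y))|}{\delta(x,y)}.
\end{equation}
The covariance in Theorem \ref{field} is $\beta^{-1}Q(1/a,1/a')$. Letting one variable tend to the circle, we set
\[
u_y(\zeta)=-Q(y,\zeta)=\log|y(\psi(y)-\psi(\zeta))|,\qquad y\in\D,\ \zeta\in\T.
\]
This is harmonic in $y$, with $u_0=0$ and $\int u_y\,\d m=0$. By the distortion theorem and the definition of $Q$,
\begin{equation}\label{ubound}
\|u_y\|_\infty+Q(y,y)\le\frac C{1-|y|}.
\end{equation}

A \textit{divisor} is a finite formal sum $\fa=\sum_in_i[y_i]$ with $n_i\in\Z$ and $y_i\in\D$. We write
\[
\deg\fa=\sum_in_i,\qquad\langle\fa,h\rangle=\sum_in_ih(y_i),\qquad u_\fa=\sum_in_iu_{y_i},\qquad Q(\fa,\fa)=\sum_{i,l}n_in_lQ(y_i,y_l),
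\]
and
\[
Z_n[\fa]=Z_{n-\deg\fa}\big(ve^{\beta u_\fa}\big),\qquad Z_n=Z_n(v).
\]
Adding $[y]$ to a divisor amounts to placing one of the $n$ particles at the point $\psi(y)$, off the curve.

We also recall some facts on orthogonal polynomials on the unit circle, see \cite[Secs.~1.3, 1.5, 2.2, 9.2]{Sim}. Let $w$ be a finite measure on $\T$ with infinite support. Denote by $\Phi_n$ and $\varphi_n$ its monic and orthonormal polynomials, by $\varphi_n^*$ the reversed polynomials, and by $\alpha_n=-\overline{\Phi_{n+1}(0)}$ the Verblunsky coefficients. Put $\rho_n=(1-|\alpha_n|^2)^{1/2}$. The Toeplitz determinant $D_n(w)=\frac1{n!}\int|V|^2\,\d w^{\otimes n}$ satisfies
\[
D_{n+1}/D_n=\|\Phi_n\|^2=\varphi_n^*(0)^{-2},\qquad\|\Phi_{n+1}\|=\rho_n\|\Phi_n\|,
\]
and the Szeg\H{o} recursions are
\begin{equation}\label{rec}
\rho_n\varphi_{n+1}^*=\varphi_n^*-\alpha_nz\varphi_n,\qquad\rho_n\varphi_n^*=\varphi_{n+1}^*+\alpha_n\varphi_{n+1}.
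\end{equation}
For distinct $y_1,\dots,y_d\in\D$,
\begin{equation}\label{christoffel}
\frac{D_{n-d}\big(w\prod_i|\zeta-y_i|^2\big)}{D_n(w)}=\frac1{|V(y)|^2}\det\bigg(\frac{\varphi_n^*(y_i)\overline{\varphi_n^*(y_l)}-\varphi_n(y_i)\overline{\varphi_n(y_l)}}{1-y_i\bar y_l}\bigg)_{i,l=1}^d.
\end{equation}
Let $f_n$ be the Schur function with parameters $\alpha_n,\alpha_{n+1},\dots$, so that
\begin{equation}\label{schur}
f_n(y)=\frac{\alpha_n+yf_{n+1}(y)}{1+\bar\alpha_nyf_{n+1}(y)}.
\end{equation}
The quotient $b_n=\varphi_n/\varphi_n^*$ is the Schur function with parameters $-\bar\alpha_{n-1},\dots,-\bar\alpha_0,1$. The Taylor coefficient of order $l$ of a Schur function is a fixed polynomial, without constant term, in the first $l+1$ parameters and their conjugates.

Khrushchev's formula states that $\int(\zeta-y)^{-1}|\varphi_n|^2\,\d w=b_nf_n/(1-yb_nf_n)$. By orthogonality, every polynomial $q$ of degree at most $n$ satisfies $\int(\zeta-y)^{-1}q\,\overline{\varphi_n}\,\d w=q(y)\int(\zeta-y)^{-1}\overline{\varphi_n}\,\d w$. Comparing the cases $q=\varphi_n$ and $q=\varphi_n^*$, we get
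\begin{equation}\label{khr}
\int\frac{\varphi_n^*(\zeta)\overline{\varphi_n(\zeta)}}{\zeta-y}\,\d w(\zeta)=\frac{f_n(y)}{1-yb_n(y)f_n(y)},\qquad y\in\D.
\end{equation}

\subsection{Three inequalities}
The first inequality compares the energy on $\gamma$ with the energy on the circle.

\begin{lemma}\label{energy}
There is a constant $c_1>0$ such that, for $0<r\le1$ and $\zeta\in\T^n$,
\[
\prod_{i\ne j}|r\psi(r\zeta_i)-r\psi(r\zeta_j)|\le C^nn^n\Big(\frac{|V(\zeta)|^2}{n^n}\Big)^{c_1}.
\]
\end{lemma}

\begin{proof}
We use standard facts on quasiconformal maps, see \cite{AIM}. Let $\chi$ be a quasiconformal map of the plane which is conformal in $|z|>1$, with $\chi(z)=z+O(1)$. For distinct $x_1,\dots,x_n\in\T$ put $\Delta(\chi)=\prod_{i\ne j}|\chi(x_i)-\chi(x_j)|$. We first show that
\begin{equation}\label{fekete}
\log\Delta(\chi)\le n\log n+Cn,
\end{equation}
where $C$ depends only on the maximal dilatation of $\chi$.

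Let $F(x)=\log|\chi'((1+1/n)x)|$ for $|x|\ge1$, and extend $F$ by reflection in $\T$. The classical bound $|z\chi''/\chi'|\le6/(|z|^2-1)$ gives $|\nabla F|\le Cn$ and $\int|\nabla F|^2\le Cn$. Also $\int_\T F\,\d m=0$. The function $f=F\circ\chi^{-1}$ has Dirichlet integral at most $Cn$, by quasiconformality.

Put $r_j=e^{F(x_j)}/n$. Koebe's theorem gives $|\chi((1+1/n)x_j)-\chi(x_j)|\ge r_j/4$. By quasisymmetry, $\chi^{-1}$ therefore maps the circle $|z-\chi(x_j)|=r_j$ into the disc $|x-x_j|\le C/n$. Let $\sigma$ be the sum of the uniform probability measures on these $n$ circles. Let $\nu$ be the equilibrium measure of $\chi(\T)$, put $\tau=\sigma-n\nu$, and let $\mathcal I=-\iint\log|z-z'|\,\d\tau\d\tau\ge0$. The logarithmic potential of $\nu$ is $\log^+|\chi^{-1}|$, which is at most $C/n$ on the circles. By the sub-mean value property,
\[
\log\Delta(\chi)\le\iint\log|z-z'|\,\d\sigma\d\sigma-\sum_j\log r_j\le-\mathcal I+Cn-\sum_j\log r_j.
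\]
On the $j$th circle $f=F(x_j)+O(1)$, and $\int f\,\d\nu=0$. Hence $-\sum_j\log r_j\le n\log n-\int f\,\d\tau+Cn$. Since
\[
\Big|\int f\,\d\tau\Big|\le\|\nabla f\|_2\,(\mathcal I/2\pi)^{1/2}\le\mathcal I+Cn,
\]
we obtain \eqref{fekete}.

The map $r\phi(z/r)$ extends quasiconformally, with a Beltrami coefficient $\mu$ supported in $\overline\D$ and $\|\mu\|_\infty\le k$, where $k\in(0,1)$ does not depend on $r$. For $|t|<k^{-1/2}$ let $\chi_t$ be the principal solution with coefficient $t\mu$. It depends holomorphically on $t$. By \eqref{fekete}, the function $E(t)=n\log n+Cn-\log\Delta(\chi_t)$ is positive and harmonic in this disc, so Harnack's inequality gives $E(1)\ge c_1E(0)$. Now $\chi_0$ is the identity and $\chi_1(z)-r\phi(z/r)$ is constant. The lemma follows on taking $x_j=\bar\zeta_j$.
\end{proof}

The other two inequalities hold for all $\beta\le2$.

\begin{lemma}\label{jack}
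If $A(v)<\infty$, then for $n\ge0$,
\[
\frac{Z_{n+1}(v)}{Z_n(v)}\ge\exp\Big(\int\log v\,\d m\Big)\frac{Z^\T_{n+1,\beta}}{Z^\T_{n,\beta}}.
\]
\end{lemma}

\begin{proof}
We may assume that $\int\log v\,\d m=0$. Let $O\in H^2(\D)$ be the outer function with $|O|^2=v$ on $\T$ and $O(0)=1$. Define
\[
\Psi_n(y_1,\dots,y_n)=\prod_jO(y_j)\,\exp\Big(-\frac\beta2\sum_{i<j}\sum_{k,l\ge1}a_{kl}y_i^ky_j^l\Big),\qquad y_j\in\D.
\]
For $s<1$ and $\zeta\in\T^n$, \eqref{grunsky} gives
\[
|V(\zeta)|^\beta|\Psi_n(s\zeta)|^2=\prod_j|O(s\zeta_j)|^2\prod_{i<j}|s\psi(s\zeta_i)-s\psi(s\zeta_j)|^\beta.
\]
Thus $Z_n(v)/Z^\T_{n,\beta}$ is the limit, as $s\to1$, of the mean of $|\Psi_n(s\zeta)|^2$ in the Circular $\beta$-Ensemble.

Expand $\Psi_n$ in the Jack polynomials $P_\lambda$ with parameter $\alpha=2/\beta\ge1$. Since $\Psi_{n+1}(y,0)=\Psi_n(y)$, the coefficient of $P_\lambda$ is the same for all $n\ge\ell(\lambda)$. By \cite[VI, (10.36), (10.37)]{Mac}, the $P_\lambda$ with $\ell(\lambda)\le n$ are orthogonal in the Circular $\beta$-Ensemble. The mean of $|P_\lambda|^2$ is a positive number independent of $n$, multiplied by
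\[
\prod_{(i,j)\in\lambda}\Big(1-\frac{\alpha-1}{n+\alpha j-i}\Big).
\]
This product is nondecreasing in $n$, and hence so is $Z_n(v)/Z^\T_{n,\beta}$.
\end{proof}

\begin{lemma}\label{lorentz}
Let $\deg\fa\le n-2$, let $x_1,\dots,x_k\in\D$, and let $t_1,\dots,t_k\ge0$. Then
\begin{equation}\label{lor}
Z_n[\fa]\sum_{i,l}t_it_l\,\delta(x_i,x_l)^\beta e^{-\beta Q(x_i,x_l)}Z_n\big[\fa+[x_i]+[x_l]\big]\le\Big(\sum_it_iZ_n\big[\fa+[x_i]\big]\Big)^2.
\end{equation}
\end{lemma}

\begin{proof}
We use the following theorem \cite[Thm.~1.7]{ALOV}; see also \cite{BH}. If a homogeneous multiaffine polynomial $\sum_Sc_S\xi^S$ is strongly log-concave, then so is $\sum_Sc_S^a\xi^S$ for $0<a\le1$. Real stable homogeneous polynomials with nonnegative coefficients are strongly log-concave.

For finitely many points $z_j\in\C$, the polynomial $\sum_{|S|=N}|V(z_S)|^2\xi^S$ is the determinant of a linear combination of positive semidefinite matrices, and so it is stable. Hence $\sum_{|S|=N}|V(z_S)|^\beta\xi^S$ is log-concave for $\xi_j\ge0$. By approximation, the functional $\nu\mapsto\frac1{N!}\int|V|^\beta\,\d\nu^{\otimes N}$ is log-concave on positive measures with compact support in $\C$.

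Take $N=n-\deg\fa$, assume first that all $x_i\ne0$, and consider
\[
\nu_s=ve^{\beta u_\fa}\,\d\eq+s\sum_it_i|x_i|^{\beta(N-1)}\delta_{\psi(x_i)},\qquad s\ge0.
\]
If $P(s)$ is the value of the functional at $\nu_s$, then $P(0)P''(0)\le P'(0)^2$. By \eqref{Q} this is \eqref{lor}. The case $x_i=0$ follows by continuity.
\end{proof}

With two points and $t_i=1/Z_n[\fa+[x_i]]$, the inequality becomes
\begin{equation}\label{lor2}
\frac{Z_n[\fa]\,Z_n[\fa+[x]+[y]]}{Z_n[\fa+[x]]\,Z_n[\fa+[y]]}\le2\,\delta(x,y)^{-\beta}e^{\beta Q(x,y)}.
\end{equation}

\subsection{The Gaussian representation}
The operator $\Sigma=2I-\beta(I+K)$ satisfies
\begin{equation}\label{Sigma}
0<\big(2-\beta(1+\kappa)\big)I\le\Sigma\le\big(2-\beta(1-\kappa)\big)I.
\end{equation}
The first inequality is the reason for our assumption on $\beta$. Let $\Xi$ be a centred Gaussian sequence with covariance $\Sigma$, and write $\bP$ and $\bE$ for its law and expectation. Then $X(y)=\e(y)^t\Xi$ is a random harmonic function in $\D$, with $X(0)=0$ and covariance
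\[
R(x,y)=-2\log|1-x\bar y|-\beta Q(x,y).
\]
When one variable lies on $\T$, this formula reads
\begin{equation}\label{Ru}
|\zeta-y|^2e^{R(y,\zeta)}=e^{\beta u_y(\zeta)}.
\end{equation}
For $0<r<1$ consider the random measure
\begin{equation}\label{w}
\d w(\zeta)=v(\zeta)\exp\big(X(r\zeta)-\tfrac12R(r\zeta,r\zeta)\big)\,\d m(\zeta).
\end{equation}
A Gaussian integration gives
\[
Z_n^r(v)\coloneqq\bE D_n(w)=\frac1{n!}\int_{\T^n}\prod_{i<j}k_r(\zeta_i,\zeta_j)\prod_jv(\zeta_j)\,\d m(\zeta_j),
\]
where, by \eqref{Q},
\begin{equation}\label{kr}
k_r(x,y)=|x-y|^2e^{R(rx,ry)}=r^{\beta-2}\,\delta(rx,ry)^{2-\beta}\,|r\psi(rx)-r\psi(ry)|^\beta.
\end{equation}
As $r\to1$, this kernel converges boundedly to $|\psi(x)-\psi(y)|^\beta$. Hence $Z_n^r(v)\to Z_n(v)$.

\section{The partition function}\label{sec:part}

We begin with a moment bound for the random Toeplitz determinant, uniform as $r\to1$.

\begin{lemma}\label{moment}
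There is an $\epsilon>0$ such that, for $n\ge2$ and $1-n^{-2}\le r<1$,
\[
\|D_n(w)\|_{L^{1+\epsilon}(\bP)}\le\big(Cn^{\beta/2-1}\|v\|_p\big)^n.
\]
\end{lemma}

\begin{proof}
Let $\beta_0=\min(c_1,1-\kappa)\beta$, and let $\pi$ be the law on $\T^n$ of the Circular $\beta_0$-Ensemble. For a function $F$ on $\T^n$ define the random variable
\[
TF=\int F(\zeta)\exp\Big(\sum_jX(r\zeta_j)-\frac12\sum_{i,j}R(r\zeta_i,r\zeta_j)\Big)\,\d\pi(\zeta).
\]
Then $\bE|TF|\le\|F\|_{L^1(\pi)}$ and $|TF|\le\|F\|_\infty T1$. We claim that $\bE(T1)^q\le C^n$ for some $q>1$.

Let $X_0$ be a centred Gaussian field in $\D$ with covariance $-(2-\beta_0)\log|1-x\bar y|$. By \eqref{Sigma} we can realize it as $X_0(y)=X(ry)+X_1(y)$, with $X_1$ Gaussian and independent of $X$. Define $w_s$ as in \eqref{w}, using the field $X_0$, the weight $1$ and the radius $s$. As $s\to1$, $w_s$ converges in probability to a subcritical Gaussian multiplicative chaos $w_0$.

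Put $\theta=2/(2-\beta_0)>1$. The theorem of Chhaibi and Najnudel \cite{CN} says that the Verblunsky coefficients of $w_0$ are independent, that $|\alpha_{k-1}|^2$ has the $\mathrm{Beta}(1,\theta k)$ distribution, and that
\[
w_0(\T)=\prod_{k\ge1}\big(1-|\alpha_{k-1}|^2\big)^{-1}\Big(1-\frac1{\theta k}\Big).
\]
Consequently $D_n(w_0)=\prod_{k\ge1}(1-|\alpha_{k-1}|^2)^{-\min(k,n)}(1-1/(\theta k))^n$. With $t_k=\min(k,n)/(\theta k)$ we obtain
\[
\bE D_n(w_0)^q=\prod_{k\ge1}\frac{(1-1/(\theta k))^{nq}}{1-qt_k},\qquad1\le q<\theta.
\]
The expectation may be taken factor by factor, because the normalized partial products form a martingale that is bounded in $L^q$ for every $q<\theta$.

For $q=1$, Gauss's product formula for the Gamma function shows that the right side equals $Z^\T_{n,\beta_0}$. This is also the limit of $\bE D_n(w_s)$, by \eqref{kr} for the circle. By Scheff\'e's lemma, $D_n(w_s)\to D_n(w_0)$ in $L^1$. On the other hand, integrating out $X_1$ and using dominated convergence, we find that $\bE[D_n(w_s)\,|\,X]\to Z^\T_{n,\beta_0}\,T1$. Therefore $T1=\bE[D_n(w_0)\,|\,X]/\bE D_n(w_0)$. For a fixed $q\in(1,\theta)$, Jensen's inequality gives
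\[
\bE(T1)^q\le\prod_{k\ge1}\frac{(1-t_k)^q}{1-qt_k}\le\exp\Big(C\sum_kt_k^2\Big)\le C^n,
\]
which is the claim.

By the Riesz--Thorin theorem, $\|TF\|_{L^{1+\epsilon}(\bP)}\le C^n\|F\|_{L^p(\pi)}$, where $(1+\epsilon)^{-1}=p^{-1}+(1-p^{-1})q^{-1}$.Now $D_n(w)=TF$ for the function $F$ defined by $F\,\d\pi=\frac1{n!}\prod_{i<j}k_r(\zeta_i,\zeta_j)\prod_jv(\zeta_j)\,\d m(\zeta_j)$. By \eqref{selberg}, the density of $\pi$ is $(|V|^2/n^n)^{\beta_0/2}e^{O(n)}$, and in particular it is at most $C^n$. Formula \eqref{kr} and Lemma \ref{energy} give $F\le(Cn^{\beta/2-1})^n\prod_jv(\zeta_j)$. The lemma follows.
\end{proof}

\begin{prop}\label{apriori}
There is an $n_0$ such that the following hold for $n\ge n_0$ and $A(v)<\infty$.
\begin{enumerate}
\item[(i)] We have
\[
\Big|\log\frac{Z_{n+1}(v)}{Z_n(v)}-\Big(\frac\beta2-1\Big)\log n-\int\log v\,\d m\Big|\le C(1+A(v)).
\]
\item[(ii)] Suppose that $1-n^{-2}\le r<1$, and that $\frac12\le Z_k^r(v)/Z_k(v)\le2$ for $k=n-1,n$. Let $\bE'$ be expectation under $D_n(w)\,\d\bP/Z_n^r(v)$. Then the monic orthogonal polynomials of $w$ satisfy
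\[
\bE'\log\frac{\|\Phi_{\lfloor n/2\rfloor}\|^2}{\|\Phi_{n-1}\|^2}\le C(1+A(v)).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Normalize $v$ so that $\int\log v\,\d m=0$, and let $r$ be as in (ii). Lemma \ref{jack} and \eqref{selberg} give the lower bound in (i), and also $Z_n^r(v)\ge(cn^{\beta/2-1})^n$. If $n\epsilon\ge1$, then Jensen's inequality and Lemma \ref{moment} yield
\begin{equation}\label{root}
\bE'D_n^{1/n}\le\Big(\frac{\bE D_n^{1+\epsilon}}{Z_n^r(v)}\Big)^{1/(n\epsilon)}\le Cn^{\beta/2-1}e^{CA(v)}.
\end{equation}
The sequence $\|\Phi_k\|^2$ is nonincreasing, and $D_n^{1/n}$ is the geometric mean of its first $n$ terms. Hence $Z_{n+1}^r/Z_n^r=\bE'\|\Phi_n\|^2\le\bE'D_n^{1/n}$. Letting $r\to1$ proves (i).

The same monotonicity gives
\[
\frac12\log\frac{\|\Phi_{\lfloor n/2\rfloor}\|^2}{\|\Phi_{n-1}\|^2}\le\log D_n^{1/n}+\log\|\Phi_{n-1}\|^{-2}.
\]
By Lemma \ref{jack}, $\bE'\|\Phi_{n-1}\|^{-2}=Z_{n-1}^r/Z_n^r\le Cn^{1-\beta/2}$. Part (ii) now follows from \eqref{root} and Jensen's inequality.
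\end{proof}

\section{A relative Szeg\H{o} theorem}\label{sec:szego}

From now on $v=v_n$, and constants may depend on $\sup_nA(v_n)$. Put
\[
U_n(y)=\sum_ju_y(\zeta_j),\qquad\U_n=\beta(U_n-\E_nU_n).
\]
Then $\U_n(0)=0$, and $\beta^{-1}\U_n(y)$ is the function in Theorem \ref{field} evaluated at $z=\psi(y)$.

\subsection{Tightness}
Call a divisor \textit{simple} if it has the form
\begin{equation}\label{simple}
\fa=\sum_{i=1}^d[y_i]-j[0],\qquad d\ge0,\ j\in\Z,\ y_1,\dots,y_d\text{ distinct}.
\end{equation}
A \textit{compact family} of simple divisors is obtained by fixing $d$ and $j$, and letting $(y_1,\dots,y_d)$ range over a compact set of tuples of distinct points of $\D$. For a random harmonic function $H$ in $\D$, set
\[
\Lambda_H(\fa)=\log E\,e^{\langle\fa,H\rangle},\qquad\V_H(y)=\Lambda_H([y])+\Lambda_H(-[y]).
\]

\begin{lemma}\label{sup}
Let $H_n$ be random harmonic functions in $\D$. Suppose that $\Lambda_{H_n}$ is bounded above on each compact family, uniformly for large $n$. Then, for every $\varrho<1$ and $t>0$, $E\exp(t\sup_{|y|\le\varrho}|H_n|)$ is bounded for large $n$.
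\end{lemma}

\begin{proof}
Let $\omega=e^{2\pi\i/d}$ and let $\eta>0$ be small. Then $dH_n(y)$ is the average over $\vartheta$ of $\sum_{i=1}^dH_n(y+\eta e^{\i\vartheta}\omega^i)$. By Jensen's inequality, $Ee^{dH_n(y)}$ is locally bounded in $y$, for every $d\ge1$. By assumption $Ee^{jH_n(0)}$ is bounded for every $j\in\Z$. For $\varrho<\varrho'<1$, the Poisson formula gives
\[
\sup_{|y|\le\varrho}|H_n|\le C(\varrho,\varrho')\Big(\int\max\big(H_n(\varrho'\zeta),0\big)\,\d m(\zeta)+|H_n(0)|\Big).
\]
We conclude by the inequalities of Jensen and Cauchy--Schwarz.
\end{proof}

The next lemma will be used twice.

\begin{lemma}\label{boot}
Let $H$ be a random harmonic function whose local suprema have all exponential moments, and assume that $\sup_y(1-|y|)\V_H(y)<\infty$. Let $t\in\{0,1\}$, and suppose that
\[
\Lambda_H([x])+\Lambda_H(-[y])-\Lambda_H([x]-[y])\le M(1-|y|)^{-t}\qquad\text{whenever }\delta(x,y)=\tfrac1{100}.
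\]
Then $\V_H(y)\le5M(1-|y|)^{-t}$ for all $y\in\D$.
\end{lemma}

\begin{proof}
Subtracting $EH$ changes neither the hypotheses nor the conclusion. So assume that $EH=0$, which gives $\Lambda_H\ge0$. Given $y$, choose $x$ with $\delta(x,y)=1/100$, and let $S_y=\{x':\delta(x',y)=1/2\}$.

Move $y$ to the origin by a M\"obius map and use the Poisson formula. This shows that $H(x)-H(y)=\int H\,\d\sigma$, for a signed measure $\sigma$ on $S_y$ of total variation at most $2/49<1/20$. By H\"older's inequality, $\Lambda_H(\pm([x]-[y]))\le\frac1{20}\sup_{S_y}\V_H$. Adding the hypotheses for the pairs $(x,y)$ and $(y,x)$, we get
\[
\V_H(y)\le\tfrac52M(1-|y|)^{-t}+\tfrac1{10}\sup_{S_y}\V_H.
\]
On $S_y$ we have $1-|x'|\ge(1-|y|)/3$. Iterate the inequality. By the growth assumption, the remainder after $k$ steps is $O((3/10)^k)$, and the other terms sum to at most $\frac52\cdot\frac{10}7M(1-|y|)^{-t}$.
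\end{proof}

Define the deterministic harmonic function $\mu_n(y)=\beta\E_nU_n(y)-\log(Z_n/Z_{n-1})$. We have $\int u_\fa\,\d m=0$ and $A(ve^{\beta u_\fa})\le A(v)+\beta\|u_\fa\|_\infty$. Hence Proposition \ref{apriori}(i) shows that, for large $n$ and $|\deg\fa|\le n/2$,
\begin{equation}\label{compare}
\Big|\log\frac{Z_n[\fa]}{Z_n}-\langle\fa,\mu_n\rangle-\Lambda_{\U_n}(\fa)\Big|\le C|\deg\fa|\,(1+\|u_\fa\|_\infty).
\end{equation}

\begin{prop}\label{tight}
For large $n$ we have $\V_{\U_n}(y)\le C/(1-|y|)$. Moreover, $\Lambda_{\U_n}$ is bounded on each compact family, uniformly for large $n$.
\end{prop}

\begin{proof}
Write $\Lambda=\Lambda_{\U_n}\ge0$. Inserting \eqref{compare} in \eqref{lor2} and using \eqref{ubound}, we obtain
\begin{multline}\label{second}
\Lambda(\fa+[x]+[y])+\Lambda(\fa)-\Lambda(\fa+[x])-\Lambda(\fa+[y])\\
\le-\beta\log\delta(x,y)+C(1+|\deg\fa|)\Big(\|u_\fa\|_\infty+\frac1{1-|x|}+\frac1{1-|y|}\Big).
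\end{multline}
With $\fa=-[y]$, this is the hypothesis of Lemma \ref{boot} for $t=1$. The growth condition holds because $|\U_n(y)|\le2\beta n\|u_y\|_\infty$. This proves the first statement.

On a compact family, repeated use of \eqref{second} gives $\Lambda(\sum_i[y_i])\le\sum_i\Lambda([y_i])+O(1)$. Multiples of $[0]$ do not affect $\Lambda$, so the second statement follows.
\end{proof}

\subsection{The Verblunsky coefficients}
For each $n$ we now fix $r=r_n\in[1-(2n)^{-2},1)$ so close to $1$ that
\begin{gather*}
\frac1{N!}\int\Big|\prod_{i<j}k_r(\zeta_i,\zeta_j)-\prod_{i<j}|\psi(\zeta_i)-\psi(\zeta_j)|^\beta\Big|\prod_jv(\zeta_j)\,\d m(\zeta_j)\le e^{-n^2}Z_N(v),\qquad N\le2n,\\
|R(y,r\zeta)-R(y,\zeta)|\le n^{-2},\qquad|y|\le1-1/n,\ \zeta\in\T.
\end{gather*}
The first condition ensures that $Z_N^r(v')/Z_N(v')\to1$, uniformly over $N\le2n$ and over weights $v'$ for which $v'/v$ lies between two fixed positive constants.

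Let $w$ be the measure \eqref{w}. For a simple divisor \eqref{simple}, define
\[
W_\fa=D_{n-\deg\fa}\Big(w\prod_i|\zeta-y_i|^2\Big)\,e^{\langle\fa,X\rangle},\qquad\d\bP_\fa=\frac{W_\fa\,\d\bP}{\bE W_\fa}.
\]
The factor $e^{\langle\fa,X\rangle}$ shifts the mean of $X$ by $\sum_iR(y_i,\cdot)$. Thus, under $\bP_\fa$, the measure $w\prod_i|\zeta-y_i|^2$ has the law considered in Proposition \ref{apriori}(ii), for $N=n-\deg\fa$ particles and the weight
\[
v_\fa=v\prod_i|\zeta-y_i|^2e^{R(y_i,r\zeta)}.
\]
By \eqref{Ru} and the choice of $r$,
\begin{equation}\label{EW}
\bE W_\fa=e^{R(\fa,\fa)/2}Z^r_N(v_\fa)=(1+o(1))\,e^{R(\fa,\fa)/2}Z_n[\fa],
\end{equation}
uniformly on compact families. Here $R(\fa,\fa)$ is defined in the same way as $Q(\fa,\fa)$.

Comparable measures have comparable norms $\|\Phi_k\|$, and $|\alpha_k|^2\le-\log\rho_k^2$. So Proposition \ref{apriori}(ii) gives
\begin{equation}\label{ell2}
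\bE_\fa\sum_{k=\lfloor N/2\rfloor}^{N-2}|\alpha_k(w)|^2=O(1),
\end{equation}
again uniformly on compact families. This says that most coefficients are small. We need to know it for the particular indices near $n$.

\begin{prop}\label{nopin}
For every $k\in\Z$, $\bE_\fa|\alpha_{n+k}(w)|^2\to0$ as $n\to\infty$, uniformly on compact families.
\end{prop}

\begin{proof}
Consider the complex measures
\[
\d\tau_k=\zeta^k\varphi_{n+k}^*\overline{\varphi_{n+k}}\,\d w,\qquad\hat\tau_k(j)=\int\zeta^{-j}\,\d\tau_k,
\]
which have total variation $\|\tau_k\|\le1$. Take any sequence $n\to\infty$ and divisors $\fa=\fa_n$ in a compact family. Along a subsequence, the law of $(\alpha_{n+k},\tau_k)_{k\in\Z}$ under $\bP_\fa$ converges, where the $\tau_k$ are given the weak-$*$ topology. Denote the limit by $(\alpha_k^\infty,\tau_k^\infty)_{k\in\Z}$, and its expectation by $E$. It is enough to show that $\alpha_k^\infty=0$ almost surely, for all $k$. By \eqref{ell2},
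\begin{equation}\label{ell2lim}
\sum_{k<0}E|\alpha_k^\infty|^2<\infty.
\end{equation}

\textit{Step 1: the measures $\tau_k^\infty$ converge as $k\to-\infty$.}
For $l'<l$, the inner product of $\varphi_l$ and $\zeta^{l-l'}\varphi_{l'}$ in $L^2(w)$ is $\prod_{l'\le i<l}\rho_i$. Hence
\[
\|\varphi_l^*-\varphi_{l'}^*\|^2=\|\varphi_l-\zeta^{l-l'}\varphi_{l'}\|^2\le2\sum_{l'\le i<l}|\alpha_i|^2.
\]
It follows that $\|\tau_k-\tau_{k'}\|\le3\big(\sum_{k'\le i<k}|\alpha_{n+i}|^2\big)^{1/2}$ for $k'<k$, and this inequality passes to the limit. By \eqref{ell2lim}, as $k\to-\infty$ the measures $\tau_k^\infty$ converge almost surely in total variation to a measure $\tau$.

\textit{Step 2: $\tau=0$.}
Let $h$ be $\Re\zeta^\ell$ or $\Im\zeta^\ell$, with $\ell\ge1$, and let $\partial_h$ denote the derivative at $t=0$ along $w\mapsto e^{th}w$. Differentiating the orthogonality relations shows that $\partial_h\Phi_l$ is the projection of $-h\Phi_l$ onto the polynomials of degree less than $l$. The reproducing kernel of that space at the origin is $\varphi_{l-1}^*(0)\varphi_{l-1}^*$. Together with \eqref{rec}, this gives
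\begin{equation}\label{deriv}
\partial_h\alpha_{l-1}=\rho_{l-1}\int h\,\varphi_{l-1}^*\overline{\varphi_l}\,\d w=\int h\,(\varphi_l^*+\alpha_{l-1}\varphi_l)\,\overline{\varphi_l}\,\d w.
\end{equation}
In particular, $|\partial_h\alpha_{l-1}|\le1$.

The operator $\partial_h$ is the derivative with respect to $\Xi$ in the direction of a vector $\mathbf h$ with $\|\mathbf h\|^2=\ell r^{-2\ell}$. Put
\[
\mathcal S=\mathbf h^t\Sigma^{-1}\Xi-\partial_h\log W_\fa.
\]
Gaussian integration by parts gives $\bE_\fa[\partial_hF]=\bE_\fa[F\mathcal S]$. The function $\log W_\fa$ is convex in $\Xi$. So, taking $F=\mathcal S$ and using \eqref{Sigma}, we get for large $n$
\[
\bE_\fa\mathcal S^2=\mathbf h^t\Sigma^{-1}\mathbf h-\bE_\fa\,\partial_h^2\log W_\fa\le C\ell.
\]

Now let $Y$ be a fixed polynomial in finitely many of the variables $\alpha_{n+i},\bar\alpha_{n+i}$. Both $Y$ and $\partial_hY$ are bounded by a constant that depends only on the polynomial. Taking $F=Y\alpha_{n+k-1}$, we find
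\[
\big|\bE_\fa[Y\,\partial_h\alpha_{n+k-1}]\big|=\big|\bE_\fa[\alpha_{n+k-1}(Y\mathcal S-\partial_hY)]\big|\le C_Y\big(\ell\,\bE_\fa|\alpha_{n+k-1}|^2\big)^{1/2}.
\]
By linearity the same bound holds for $h=\zeta^{-\ell}$. For this $h$, formula \eqref{deriv} reads $\partial_h\alpha_{n+k-1}=\hat\tau_k(k+\ell)+O(|\alpha_{n+k-1}|)$. Put $j=k+\ell$ and let $n\to\infty$. Then, for all $k<j$,
\[
\big|E[Y\hat\tau_k^\infty(j)]\big|\le C_Y\big((j-k)\,E|\alpha_{k-1}^\infty|^2\big)^{1/2},
\]
where $Y$ is now evaluated at the limiting coefficients.

Since the harmonic series diverges, \eqref{ell2lim} implies that the right side tends to zero along some sequence $k\to-\infty$. Hence $E[Y\hat\tau(j)]=0$. By \eqref{khr}, the conjugate of $\hat\tau_{k'}^\infty(j)$ is an admissible choice of $Y$ for every $k'<j$. Letting $k'\to-\infty$ gives $E|\hat\tau(j)|^2=0$. As $j\in\Z$ was arbitrary, $\tau=0$ almost surely.

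\textit{Step 3: the coefficients vanish.}
Let $f_k^\infty$ be the Schur function with parameters $\alpha_k^\infty,\alpha_{k+1}^\infty,\dots$. In the limit, \eqref{khr} gives
\[
|f_k^\infty(y)|\le2\Big|\int\frac{\zeta^{-k}\,\d\tau_k^\infty(\zeta)}{\zeta-y}\Big|,\qquad y\in\D.
\]
By Kolmogorov's theorem on Cauchy transforms of measures,
\begin{equation}\label{kolm}
\int|f_k^\infty|\,\d m\le\int|f_k^\infty|^{1/2}\,\d m\le C\|\tau_k^\infty\|^{1/2}\to0,\qquad k\to-\infty.
\end{equation}

We claim that $|\alpha_i^\infty|\le2\int|f_k^\infty|\,\d m$ for all $i\ge k$. If one of the parameters $\alpha_k^\infty,\alpha_{k+1}^\infty,\dots$ is unimodular, then $f_k^\infty$ is inner and there is nothing to prove. Otherwise, define functions on $\T$ by
\[
q_k=0,\qquad q_{i+1}(\zeta)=\bar\zeta\,\frac{q_i(\zeta)-\alpha_i^\infty}{1-\bar\alpha_i^\infty q_i(\zeta)}.
\]
Each $q_i$ is bounded by $1$, is analytic as a function of $\bar\zeta$, and has mean zero. By \eqref{schur}, the same automorphism of $\D$ takes $q_i(\zeta)$ to $q_{i+1}(\zeta)$ and $f_i^\infty(\zeta)$ to $f_{i+1}^\infty(\zeta)$. Therefore $\delta(f_i^\infty,q_i)=|f_k^\infty|$ almost everywhere on $\T$, and so $|f_i^\infty-q_i|\le2|f_k^\infty|$. The mean of $f_i^\infty-q_i$ is $\alpha_i^\infty$, which proves the claim. Together with \eqref{kolm}, it gives $\alpha_i^\infty=0$ for all $i$.
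\end{proof}

\subsection{Computing the limit}
By Proposition \ref{nopin} and a diagonal argument, we can choose $\eta_n\to0$ so slowly that the events
\[
G_n=\big\{|\alpha_{n+k}(w)|\le\eta_n\text{ for all }|k|\le1/\eta_n\big\}
\]
satisfy $\bP_\fa(G_n)\to1$, uniformly on every compact family.

On $G_n$ we have, for each fixed $j\in\Z$, that $b_{n+j}\to0$ locally uniformly in $\D$. By \eqref{rec}, also $\varphi_{n+j}^*/\varphi_n^*\to1$. The rates of convergence are deterministic. Introduce the random harmonic function
\[
h_n(y)=2\log|\varphi_n^*(y)|+X(y).
\]
For $\fa$ as in \eqref{simple}, apply \eqref{christoffel} with $n+j$ in place of $n$. The Cauchy determinant $\det\big(1/(1-y_i\bar y_l)\big)$ equals $|V(y)|^2\prod_{i,l}|1-y_i\bar y_l|^{-1}$, and $D_{n+j}/D_n=(1+o(1))e^{-jh_n(0)}$. Hence, on $G_n$,
\[
\frac{W_\fa}{W_0}=(1+o(1))\,e^{\langle\fa,h_n\rangle}\prod_{i,l}|1-y_i\bar y_l|^{-1}.
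\]
Let $H_n$ denote $h_n-\mu_n$ under the conditional law $\bP_0(\,\cdot\,|\,G_n)$. Combining the last formula with \eqref{EW} and the definition of $R$, we obtain
\begin{equation}\label{key}
\log\frac{Z_n[\fa]}{Z_n}-\langle\fa,\mu_n\rangle=\frac\beta2Q(\fa,\fa)+\Lambda_{H_n}(\fa)+o(1),
\end{equation}
uniformly on compact families. The first term on the right is the Gaussian answer. It remains to show that $H_n$ does not fluctuate in the limit.

By \eqref{compare}, \eqref{key} and Proposition \ref{tight}, Lemma \ref{sup} applies to both $\U_n$ and $H_n$. Every subsequence therefore has a further subsequence along which $\U_n\to\U$ and $H_n\to H$ in law, locally uniformly, with convergence of all exponential moments. Write $\Lambda=\Lambda_H$. From \eqref{compare} and \eqref{key},
\begin{equation}\label{limcompare}
\Big|\Lambda(\fa)+\frac\beta2Q(\fa,\fa)-\Lambda_\U(\fa)\Big|\le C|\deg\fa|\,(1+\|u_\fa\|_\infty).
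\end{equation}
Next insert \eqref{key} in \eqref{lor}. The factor $e^{-\beta Q(x_i,x_l)}$ cancels, and the factors that depend on a single point can be absorbed in the $t_i$. We get
\begin{equation}\label{limlor}
e^{\Lambda(\fa)}\sum_{i,l}t_it_l\,\delta(x_i,x_l)^\beta e^{\Lambda(\fa+[x_i]+[x_l])}\le\Big(\sum_it_ie^{\Lambda(\fa+[x_i])}\Big)^2.
\end{equation}
So far $\fa$ is simple and all the points are distinct. By continuity, both inequalities also hold when points coincide.

They also hold for $\fa=-[y]$. Indeed, let $\omega=e^{2\pi\i/j}$ and $\fa_j=\sum_{i=1}^{j-1}[y\omega^i]-j[0]$, so that $\deg\fa_j=-1$. For any harmonic function $h$ and $|y|<\varrho<1$,
\[
|\langle\fa_j,h\rangle+h(y)|\le C(y,\varrho)\,j\,(|y|/\varrho)^j\sup_{|x|\le\varrho}|h(x)|.
\]
We may therefore let $j\to\infty$, by dominated convergence.

\begin{prop}\label{determ}
The function $H$ is deterministic.
\end{prop}

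\begin{proof}
Use \eqref{limcompare} with $\fa=\pm[y]$, together with \eqref{ubound} and Proposition \ref{tight}. This gives $\V_H(y)\le C/(1-|y|)$. The two-point case of \eqref{limlor} with $\fa=-[y]$ gives
\[
\Lambda([x])+\Lambda(-[y])-\Lambda([x]-[y])\le\log2-\beta\log\delta(x,y).
\]
By Lemma \ref{boot} with $t=0$, the function $\V_H$ is bounded in $\D$.

Put $\tilde H=H-EH$. Then $Ee^{\pm\tilde H(y)}\le C$, and so $E\tilde H(y)^2\le C$, for all $y\in\D$. Almost surely, $\tilde H$ is thus the Poisson integral of its radial limit $H^*\in L^2(m)$. By Fatou's lemma, $E\int e^{H^*}\d m<\infty$.

Let $J\subset\T$ be an arc and let $\varrho<1$. Apply \eqref{limlor} with $\fa=0$ to Riemann sums on $\varrho J$, with the factor $e^{-EH(x_i)}$ included in $t_i$. This yields
\[
E\int_J\!\int_J\delta(\varrho\zeta,\varrho\zeta')^\beta e^{\tilde H(\varrho\zeta)+\tilde H(\varrho\zeta')}\,\d m(\zeta)\,\d m(\zeta')\le\Big(E\int_Je^{\tilde H(\varrho\zeta)}\,\d m(\zeta)\Big)^2.
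\]
Let $\varrho\to1$. For $\zeta\ne\zeta'$ we have $\delta(\varrho\zeta,\varrho\zeta')\to1$. By Fatou's lemma, the lower limit of the left side is at least $E(\int_Je^{H^*}\d m)^2$. By Jensen's inequality, $e^{\tilde H}$ is bounded by the Poisson integral of $e^{H^*}$. So the upper limit of the right side is at most $(E\int_Je^{H^*}\d m)^2$.

Hence $\int_Je^{H^*}\d m$ has variance zero for every arc $J$. It follows that $H^*$ is deterministic, and then so is $H$.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{field}]
By Proposition \ref{determ}, $\Lambda(\fa)=\langle\fa,H\rangle$ is linear. Adding \eqref{key} for $\fa=[0]$ and $\fa=-[0]$ shows that $Z_{n+1}Z_{n-1}/Z_n^2\to1$ along our subsequence. For $\fa=\sum_{i=1}^d([y_i]-[0])$, the degree is zero, and \eqref{limcompare} gives
\begin{equation}\label{gauss}
\log E\,e^{\langle\fa,\U\rangle}=\frac\beta2Q(\fa,\fa)+\langle\fa,H\rangle.
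\end{equation}

Such divisors approximate all finite combinations of Taylor coefficients. To see this, write a harmonic function as $h(y)=h(0)+\Re\sum_{k\ge1}h_ky^k$. Given $k\ge1$ and $a\in\C$, choose $y$ with $Nky^k=a$, and let $\omega=e^{2\pi\i/k}$. Then, as $N\to\infty$,
\[
N\sum_{i=1}^k\big(h(y\omega^i)-h(0)\big)=\Re(ah_k)+O(1/N)\sup_{|x|\le1/2}|h(x)|.
\]
By dominated convergence, \eqref{gauss} therefore holds for every finite real linear combination of the real and imaginary parts of the $h_k$.

Thus $\U$ is Gaussian with covariance $\beta Q$. Its mean is zero, because $\E_n\U_n=0$. The limits do not depend on the subsequence, so the whole sequences converge. The exponential moments were bounded above, by Proposition \ref{tight} and Lemma \ref{sup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{clt}]
Choose $\varrho<1$ so close to $1$ that $g$ is harmonic on and inside the analytic curve $\psi(\varrho\T)$. Inside this curve, $g$ is a single-layer potential plus a constant. Hence there is a finite measure $\sigma$ on $\varrho\T$, real if $g$ is real, such that
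\[
g\circ\psi(\zeta)=\text{const}+\int u_y(\zeta)\,\d\sigma(y),\qquad\zeta\in\T.
\]
The centred linear statistic is $\beta^{-1}\int\U_n\,\d\sigma$. By Theorem \ref{field}, the expectation of its exponential tends to $\exp\big(\frac1{2\beta}\iint Q\,\d\sigma\d\sigma\big)$.

The definitions of $\g$ and $u_y$ give $\g=-\frac12(I+K)\int\e(y)\,\d\sigma(y)$. So $\iint Q\,\d\sigma\d\sigma=4\,\g^t(I+K)^{-1}\g$, and Theorem \ref{main} is proved.

For the corollary, let $\omega_z$ be harmonic measure in $\Omega_+$ seen from $z$, and put $\sigma'=\int(\omega_{\psi(y)}-\eq)\,\d\sigma(y)$. Up to one additive constant, the potential $\int\log|z-z'|\,\d\sigma'(z')$ equals $g$ in $\Omega_-$ and $g_+$ in $\Omega_+$. Its value at $z=\psi(x)$ is $-\int Q(x,y)\,\d\sigma(y)$. The logarithmic energy of $\sigma'$ is therefore $\iint Q\,\d\sigma\d\sigma$. This energy also equals $1/(2\pi)$ times the Dirichlet integral of the potential over $\C$. A quasicircle has zero area, so the limiting variance $\beta^{-1}\iint Q\,\d\sigma\d\sigma$ has the stated form.
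\end{proof}

\end{document}
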